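# A short proof of the ergodic law of series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz and Lacroix proved that in an ergodic finite-state process of positive entropy, the normalized hitting time of most long cylinders has a distribution function lying below $1-e^{-t}$, up to a small error. We give a short, self-contained proof. Its main device is that the absence of a block from the future is an exact average of signs, each of which can be read from a random half of the future. An entropy count shows that such a half says almost nothing new about the present. A telescoping sum and Jensen's inequality then give the theorem.

## Note

The theorem proved here is Theorem 1 of [D-L1], in its full generality. Only the proof is new. It consists of Facts 1 and 2, Lemmas 0–3 and one concluding paragraph. No result of [D-L1] is used in it.

## Introduction

The popular *law of series* says that rare events tend to come in groups. Downarowicz and Lacroix [D-L1, D-L2] found a rigorous counterpart. In a process of positive entropy, the copies of a typical long block may be more clustered than the points of a Poisson process, but they cannot be noticeably more evenly spread. Expositions can be found in [D, Chapter 5] and [U]. We know of no essentially different proof, and our comparisons refer to the original one.

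That proof writes a long block as $BA$, with $A$ of fixed length, and shows that the copies of $BA$ are nearly an independent selection from the copies of $B$. The obstacle is that the symbols following one copy of $B$ might influence where the later copies occur. To exclude this, the authors condition on a periodic set of future coordinates. They tune its period so that, for most $B$ at once, the first several returns of $B$ fall inside the set. This takes the Ornstein–Weiss theorem [O-W2], a threefold Fubini argument and a discretization estimate. They then analyze the process induced on $B$ and the laws of the successive return times.

We keep their splitting $BA$ and their idea of conditioning on the past and a part of the future. Our entropy count is a randomized form of their Lemma 2, which they relate to a lemma of Rudolph. Two changes remove most of the remaining work.

* We never locate a return. The part of the future is chosen by coin tossing, and an exact identity replaces the tuning of the period. The identity holds for every block and every time scale.
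* We estimate the probability of no visit directly, by one telescoping sum. Induced processes and higher return times do not appear.

The tools are the Ergodic Theorem, the basic rules for conditional entropy, and the inequalities of Jensen and Pinsker. There is one free parameter, the length of $A$.

The devices we use have histories of their own. Conditioning on a random set of coordinates goes back to Kieffer's entropy formula [Ki] (see also [A-M-R]). Testing for emptiness by the parity of a random subset is familiar from circuit complexity [Ra, Sm]. Exchanging factors one at a time is Lindeberg's method [Li]. Lemma 1(b) is a weak form of the lower bound in [O-W2], and we prove it by conditioning on the past, in the spirit of [Ko].

## Rigorous definition and statement

Let $\mathcal P$ be a finite alphabet, $\sigma$ the left shift on $\mathcal P^{\mathbb Z}$, and $\mu$ an ergodic $\sigma$-invariant probability measure. Blocks are identified with their cylinders, and blocks of measure zero are ignored. For a block $W$ put $\mu_W=\mu(\,\cdot\cap W)/\mu(W)$ and
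$$
V_W(x)=\min\{j\ge1:\sigma^jx\in W\}.
$$
Under $\mu$ this is the hitting time of $W$, and under $\mu_W$ it is the return time. Define
$$
F_W(t)=\mu_W\{\mu(W)V_W\le t\},\qquad G_W(t)=\int_0^t\bigl(1-F_W(s)\bigr)\,ds .
$$
By stationarity, these functions do not depend on the coordinates at which $W$ is placed.

**Definition 1** ([D-L1]). A block $W$ *repels with intensity* $\epsilon$ if $G_W(t)\ge 1-e^{-t}+\epsilon$ for some $t>0$.

**Theorem 1** (Downarowicz–Lacroix). *Suppose that the ergodic process $(\mathcal P^{\mathbb Z},\mu,\sigma)$ has entropy $h>0$. For every $\epsilon>0$, the total measure of the blocks of length $m$ that repel with intensity $\epsilon$ tends to $0$ as $m\to\infty$.*

## Interpretation and its limits

By Fact 2 below, $G_W(t)$ is, up to linear interpolation, the probability of seeing $W$ during a period of length $t/\mu(W)$. The expected number of copies of $W$ in such a period is about $t$, whatever the process. For a Poisson process the probability would be $1-e^{-t}$. A larger value means that the same expected number of copies is shared more evenly among the periods, and Theorem 1 rules this out for most long blocks.

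The opposite deviation, called attracting, can persist even in processes isomorphic to Bernoulli shifts. Positive entropy cannot be dropped, since odometers repel at arbitrarily large lengths. Both facts are discussed in [D-L1].

## Notation and preliminary facts

Intervals of coordinates are intervals of integers, and $x[i,j)$ is the block $x_i\dots x_{j-1}$. For $S\subset\mathbb Z$, let $\mathcal P^S$ be the partition or sigma-field generated by the coordinates in $S$. We write
$$
\mathcal P^m=\mathcal P^{[0,m)},\qquad \mathcal P^{-n}=\mathcal P^{[-n,0)},\qquad \mathcal P^-=\mathcal P^{(-\infty,0)} .
$$
Logarithms are natural. We use the chain rule for entropy and information, the monotonicity of conditional entropy, its continuity along increasing sigma-fields, and the standard formulas (see [P])
$$
H(\mathcal P^m|\mathcal P^-)=mh,\qquad \lim_{m\to\infty}\tfrac1mH(\mathcal P^m)=h,\qquad \lim_{n\to\infty}H(\mathcal P^r|\mathcal P^{-n})=rh .
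$$

**Fact 1** (Pinsker's inequality). *For a finite partition $\mathcal Q$ and sigma-fields $\mathcal B\subset\mathcal F$,*
$$
\sum_{A\in\mathcal Q}\int\bigl|\mu(A|\mathcal F)-\mu(A|\mathcal B)\bigr|\,d\mu\le\sqrt{2\bigl(H(\mathcal Q|\mathcal B)-H(\mathcal Q|\mathcal F)\bigr)} .
$$

*Proof.* Probability vectors satisfy $(\sum|a_i-b_i|)^2\le2\sum a_i\log(a_i/b_i)$ [C-T, Lemma 11.6.1]. Apply this pointwise to the two conditional distributions of $\mathcal Q$, integrate, and use the Cauchy–Schwarz inequality. ∎

**Fact 2** (cf. [H-L-V]). *For every integer $N\ge0$ we have $G_W(N\mu(W))=\mu\{V_W\le N\}$, and $G_W$ is affine between consecutive multiples of $\mu(W)$. In particular, $G_W\le1$.*

*Proof.* On $[k\mu(W),(k+1)\mu(W))$ the function $1-F_W$ equals the constant $\mu_W\{V_W>k\}$. So $G_W$ is affine there, and
$$
G_W(N\mu(W))=\sum_{k=0}^{N-1}\mu\bigl(W\cap\{V_W>k\}\bigr).
$$
The $k$th term is the probability that the last visit to $W$ during $[1,N]$ occurs at time $N-k$. ∎

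## The idea of the proof and the basic lemma

We write a block of length $n+r$ as $W=BA=B\cap A$, with $B\in\mathcal P^{-n}$ and $A\in\mathcal P^r$, and we put
$$
p=p_W=\mu(W)/\mu(B).
$$
Suppose that each copy of $B$ were completed to $W$ with a small probability $p$, independently of everything else. Given $k$ copies of $B$ in a period, the chance of seeing no $W$ would be about $e^{-pk}$. Jensen's inequality would then give the theorem.

Independence from the past alone does not suffice. Imagine that $B$ comes in short bursts starting at regular intervals, and that each burst stops at the first copy followed by $A$. Then $W$ is nearly periodic. So the future must be taken into account. It turns out that we need only one kind of future event, the absence of $W$. Define
$$
d(W)=\sup_{f,N}\int f\,(1_W-p1_B)\,1_{\{V_W>N\}}\,d\mu ,
$$
where $N\ge0$ is an integer and $f$ is a $\mathcal P^-$-measurable function with values in $[0,1]$. Taking $f=0$ shows that $d(W)\ge0$.

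**Lemma 0.** *For every $t\ge0$,*
$$
G_W(t)\le1-e^{-t}+t\Bigl(p+\frac{d(W)}{\mu(W)}\Bigr).
$$

*Proof.* Let $Y_j=1_B\circ\sigma^j$ and $Z_j=1_W\circ\sigma^j$. Fix $N$, and for $0\le i\le N$ set
$$
\Phi_i=\int\prod_{j=1}^{i}e^{-pY_j}\prod_{j=i+1}^{N}(1-Z_j)\,d\mu .
$$
Then $\Phi_0=\mu\{V_W>N\}$. By Jensen's inequality, $\Phi_N\ge e^{-pN\mu(B)}=e^{-N\mu(W)}$. Moving time $i$ to the origin gives
$$
\Phi_i-\Phi_{i-1}=\int f_i\,\bigl(e^{-pY_0}-1+Z_0\bigr)\,1_{\{V_W>N-i\}}\,d\mu,\qquad f_i=\prod_{-i<j<0}e^{-pY_j}.
$$
The function $f_i$ is $\mathcal P^-$-measurable with values in $[0,1]$, and $e^{-pY_0}-1\le-pY_0+p^2Y_0$. Hence
$$
\Phi_i-\Phi_{i-1}\le d(W)+p^2\mu(B)=d(W)+p\mu(W).
$$
Summing over $i$, we get
$$
\mu\{V_W>N\}\ge e^{-N\mu(W)}-N\bigl(d(W)+p\mu(W)\bigr).
$$
By Fact 2, this is the assertion for $t=N\mu(W)$. Between such points $G_W$ is affine and the claimed bound is concave, so the assertion holds for all $t$. ∎

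It remains to show that $p_W$ and $d(W)/\mu(W)$ are small on average. For the second quantity we cannot condition on the whole distant future, since together with the past it may determine the present [O-W1]. Instead we cut the future into long intervals and reveal each of them with probability $\frac12$ (Figure 1).

```
***************oo......|..........|**********|**********|..........|**********|
     past    present      hidden    revealed   revealed    hidden    revealed
```
*Figure 1. We condition on the starred coordinates.*

The revealed intervals say almost nothing new about the present (Lemma 2). Yet they suffice to test the absence of $W$. Consider the number of revealed intervals that contain $W$. If $W$ is absent, this number is zero. If $W$ is present anywhere, this number is even or odd with equal probabilities. So the indicator of absence is the average of a sign that depends only on the revealed intervals (Lemma 3).

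## The proof

Assume the hypotheses of Theorem 1. Given $n,r\ge1$, put $M=rn^2$. All that matters about $M$ is that it is a multiple of $r$, much larger than $n$, and subexponential in $n$. Sums over $W$ run over all blocks $W=BA$ with $B\in\mathcal P^{-n}$ and $A\in\mathcal P^r$. Let
$$
D=\{x:\ x[j-n,j)=x[-n,0)\text{ for some }1\le j\le M\}
$$
be the event that the block $x[-n,0)$ returns early. The first lemma is the only place where ergodicity and $h>0$ are used.

**Lemma 1.**
*(a) There are numbers $q_r\to0$ such that $\sum_W p_W\,\mu(W)\le q_r$ for all $n$ and $r$.*
*(b) For fixed $r$, $\mu(D)\to0$ as $n\to\infty$.*

*Proof.* Let $\pi_m=\sum_{A\in\mathcal P^m}1_A\,\mu(A|\mathcal P^-)$ be the conditional probability, given the past, of the block actually seen on $[0,m)$. By the chain rule, $-\log\pi_m=\sum_{i=0}^{m-1}(-\log\pi_1)\circ\sigma^i$. Since $-\log\pi_1$ has integral $h$, the Ergodic Theorem gives
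$$
-\tfrac1m\log\pi_m\to h>0\quad\text{almost surely.}\tag{1}
$$

(a) By the conditional Jensen inequality,
$$
\sum_Wp_W\,\mu(W)=\sum_{A\in\mathcal P^r}\int\mu(A|\mathcal P^{-n})^2\,d\mu\le\sum_{A\in\mathcal P^r}\int\mu(A|\mathcal P^-)^2\,d\mu=\int\pi_r\,d\mu=:q_r .
$$
By (1) and bounded convergence, $q_r\to0$.

(b) By stationarity, the distance from an $n$-block to its next copy has the same distribution as the distance to its previous copy. So $\mu(D)$ is the probability that $x[0,n)=x[-j,n-j)$ for some $1\le j\le M$. Given the past and $j$, this equation determines $x[0,n)$, one symbol after another. Thus, given the past, at most $M$ blocks $x[0,n)$ qualify. Separating those of conditional probability at most $e^{-nh/2}$ from the rest, we obtain
$$
\mu(D)\le Me^{-nh/2}+\mu\{\pi_n>e^{-nh/2}\}.
$$
Both terms tend to $0$, the second by (1). ∎

Now we choose the random part of the future. For $k\ge0$ let
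$$
I_k=[kM,(k+1)M),\qquad I_k^*=[kM-n,(k+1)M+r).
$$
The enlarged interval $I_k^*$ contains all the coordinates needed to decide whether $\sigma^jx\in W$ for $j\in I_k$. Let $\omega=(\omega_k)_{k\ge0}$ be independent fair bits, and let $\mathbb E$ denote the average over $\omega$. For a set $K$ of indices put
$$
S(K)=\bigcup\{I_k^*:\ k\in K,\ \omega_k=1\},\qquad S=S([1,\infty)).
$$
All quantities averaged below are measurable in $\omega$, because by martingale convergence they are limits of functions of finitely many bits. Finally, set
$$
\gamma=r\Bigl(\tfrac1MH(\mathcal P^{M+n+r})-h\Bigr).
$$
For fixed $r$ we have $(M+n+r)/M\to1$, and so $\gamma\to0$, as $n\to\infty$.

**Lemma 2.** *There is an integer $a\in[0,M)$, not depending on $\omega$, such that the sigma-fields $\mathcal F_\omega=\mathcal P^-\vee\mathcal P^{S-a}$ satisfy*
$$
\mathbb E\,H(\mathcal P^r|\mathcal F_\omega)\ge rh-\gamma .
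$$

*Proof.* The numbers $u_j=\mathbb E\,H(\mathcal P^M|\mathcal P^-\vee\mathcal P^{S([1,j])})$, $j\ge0$, decrease to $u=\mathbb E\,H(\mathcal P^M|\mathcal P^-\vee\mathcal P^S)$. Fix $L\ge1$ and let $T=S([0,L))$. We read first the coordinates in $T$, and then $I_0,\dots,I_{L-1}$ in order. The chain rule gives
$$
LMh=H(\mathcal P^{LM}|\mathcal P^-)\le H(\mathcal P^T)+\sum_{k=0}^{L-1}H\bigl(\mathcal P^{I_k}\,\big|\,\mathcal P^{(-\infty,kM)}\vee\mathcal P^T\bigr).
$$
By subadditivity, $\mathbb E\,H(\mathcal P^T)\le\frac L2H(\mathcal P^{M+n+r})$. The $k$th summand vanishes if $\omega_k=1$. In any case it is at most
$$
H\bigl(\mathcal P^{I_k}\,\big|\,\mathcal P^{(-\infty,kM)}\vee\mathcal P^{S([k+1,L))}\bigr),
$$
which does not depend on $\omega_k$ and has mean $u_{L-1-k}$. So the $k$th summand has mean at most $\frac12u_{L-1-k}$. Averaging over $\omega$, dividing by $L$ and letting $L\to\infty$, we find
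$$
Mh\le\tfrac12H(\mathcal P^{M+n+r})+\tfrac12u,\qquad\text{that is,}\qquad u\ge\tfrac Mr\,(rh-\gamma).
$$
By the chain rule again, $u$ is the sum of the $M/r$ terms
$$
\mathbb E\,H\bigl(\mathcal P^{[a,a+r)}\,\big|\,\mathcal P^{(-\infty,a)}\vee\mathcal P^S\bigr),\qquad a=0,r,\dots,M-r .
$$
One of them is at least $rh-\gamma$. Shifting the coordinates by this $a$ proves the lemma. ∎

**Lemma 3.** *For fixed $r$, $\sum_Wd(W)\to0$ as $n\to\infty$.*

*Proof.* Take $a$ and $\mathcal F_\omega$ from Lemma 2. Fix $W=BA$, and fix $f$ and $N$ as in the definition of $d(W)$. For $k\ge1$ let $E_k$ be the event that $\sigma^jx\in W$ for some $j\in I_k-a$ with $j\le N$. It belongs to $\mathcal P^{I_k^*-a}$, and it is empty for large $k$. Put
$$
g=\prod_{k\ge1}(1-1_{E_k}),\qquad g_\omega=\prod_{k\ge1}(1-2\omega_k1_{E_k}).
$$
Then
$$
g_\omega\text{ is }\mathcal F_\omega\text{-measurable},\qquad|g_\omega|=1,\qquad\mathbb E\,g_\omega=g,\tag{2}
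$$
where the last equality follows from the independence of the bits.

The function $g$ is the indicator of no visit to $W$ during $[M-a,N]$. So $g\ge1_{\{V_W>N\}}$, and the two functions differ only if $W$, hence also $B$, is visited during $[1,M]$. A point of $B$ with such a visit lies in $D$. Therefore
$$
(1_W-p1_B)\,1_{\{V_W>N\}}\le(1_W-p1_B)\,g+p\,1_{B\cap D}.
$$
Both $f$ and $1_B$ are $\mathcal F_\omega$-measurable, and $1_W-p1_B=1_B(1_A-p)$. So (2) yields
$$
\int f\,(1_W-p1_B)\,g\,d\mu=\mathbb E\int_Bf\,g_\omega\bigl(\mu(A|\mathcal F_\omega)-p\bigr)\,d\mu\le\mathbb E\int_B\bigl|\mu(A|\mathcal F_\omega)-p\bigr|\,d\mu .
$$
The last expression involves neither $f$ nor $N$. Since $p=\mu(A|\mathcal P^{-n})$ on $B$, we have shown that
$$
d(W)\le p\,\mu(B\cap D)+\mathbb E\int_B\bigl|\mu(A|\mathcal F_\omega)-\mu(A|\mathcal P^{-n})\bigr|\,d\mu .
$$
Now sum over $A$ and $B$. For each $B$ the numbers $p_{BA}$ add up to $1$, so the first terms contribute $\mu(D)$. To the second terms apply Fact 1, the concavity of the square root, and Lemma 2. The result is
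$$
\sum_Wd(W)\le\mu(D)+\sqrt{2\bigl(H(\mathcal P^r|\mathcal P^{-n})-rh+\gamma\bigr)} .
$$
This tends to $0$, by Lemma 1(b) and because $H(\mathcal P^r|\mathcal P^{-n})\to rh$ and $\gamma\to0$. ∎

*Proof of Theorem 1.* Fix $r$, and write the blocks of length $m>r$ as $W=BA$ with $n=m-r$. Suppose that $G_W(t)\ge1-e^{-t}+\epsilon$. Since $G_W\le1$, we have $e^{-t}\ge\epsilon$, and so $t\le1/\epsilon$. Lemma 0 then gives
$$
\epsilon^2\mu(W)\le p_W\,\mu(W)+d(W).
$$
Summing over the repelling blocks and using Lemmas 1(a) and 3, we obtain
$$
\limsup_{m\to\infty}\ \mu\Bigl(\bigcup\{W\in\mathcal P^m:\ W\text{ repels with intensity }\epsilon\}\Bigr)\le\frac{q_r}{\epsilon^2}.
$$
The left side does not depend on $r$, and $q_r\to0$. ∎

## Consequences for limit laws

Let $\tilde F_W(t)=\mu\{\mu(W)V_W\le t\}$ be the distribution function of the normalized hitting time. By Fact 2, $\tilde F_W\le G_W$. Hence Theorem 1 also holds when repelling is defined through $\tilde F_W$, as it is in [D-L2]. The restriction on limit laws found in [D-L1] follows as well. Write $\tilde F_{x,m}$ for $\tilde F_W$ with $W=x[0,m)$.

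**Theorem 2** (Downarowicz–Lacroix). *Under the hypotheses of Theorem 1:*

1. *If $\tilde F_{x,m_k}\to\tilde F_x$ pointwise along a sequence $m_k\to\infty$, for all $x$ in a set of positive measure, then for almost every $x$ in that set $\tilde F_x(t)\le1-e^{-t}$ for all $t\ge0$.*
2. *If $m_k$ grows fast enough, then for almost every $x$ we have $\limsup_k\tilde F_{x,m_k}(t)\le1-e^{-t}$ for all $t\ge0$.*

*Proof.* By Theorem 1, the nonnegative functions $\rho_m(x)=\sup_{t\ge0}\bigl(\tilde F_{x,m}(t)-1+e^{-t}\bigr)$ tend to $0$ in measure. If $m_k$ is so large that $\mu\{\rho_{m_k}>1/k\}<2^{-k}$, the Borel–Cantelli lemma gives the second statement. The first follows by passing to such a subsequence. ∎

## Questions

The argument above does not settle the following two questions from [D-L1].

*Question 1.* Is there a rate in Theorem 1, depending only on $\epsilon$ and the size of the alphabet, that every process of positive entropy eventually obeys? Our bound depends on the process, through the speed of convergence in (1) and in the entropy formulas.

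*Question 2.* Does the second statement of Theorem 2 hold along the full sequence of lengths? Our estimates give only convergence in measure.
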